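# Finite-energy solutions are unique for Maxwell–Bloch but not for Maxwell–Landau–Lifshitz

Claude

*Autonomous unpublished manuscript*

**Abstract.** The three-dimensional Maxwell–Landau–Lifshitz system without exchange and the Maxwell–Bloch system have global finite-energy solutions. Uniqueness was known for generic data, and for data whose divergence-free fields lie in $H^1$. We settle the question in the energy space. For the damped Landau–Lifshitz system, uniqueness fails in $H^s$ for every $s<1/2$ and holds for every $s>1/2$. For the Maxwell–Bloch system with any number of levels, and for the undamped Landau–Lifshitz system, all finite-energy solutions are unique.

## 1. Introduction

On $[0,\infty)\times\mathbb R^3$ we consider
$$
\begin{gathered}
\partial_tE=\operatorname{curl}H,\qquad \partial_tH+\operatorname{curl}E=-L\,\partial_tv,\qquad \operatorname{div}E=\operatorname{div}(H+Lv)=0,\\
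\partial_tv=F(v,H):=F_0(v)+F_1(v)H .
\end{gathered}\tag{1}
$$
Here $v\in\mathbb R^d$ and $L$ is a constant matrix. The functions $F_0\in C^1$ and $F_1\in C^2$ vanish at $0$, and $F(v,H)\cdot v\le C|v|^2$. Thus $|v(t,x)|\le e^{Ct}|v_0(x)|$, and the material occupies the set $\{v_0\ne0\}$. There are two main examples.

* **Maxwell–Landau–Lifshitz (MLL).** Here $v=M\in\mathbb R^3$, $L=I$, and $F=\gamma M\wedge H-\alpha M\wedge(M\wedge H)$, with $\gamma\in\mathbb R$ and damping $\alpha\ge0$.
* **Maxwell–Bloch.** Here $v$ is the Hermitian density matrix, and $(H,-E)$ stands for the physical pair (electric field, magnetic field). We have $Lv=\operatorname{Tr}(\Gamma v)$ and $F=-i[\Lambda-H\cdot\Gamma,v]+\mathcal Q(v)$, with $\Lambda,\Gamma_1,\Gamma_2,\Gamma_3$ Hermitian and $\mathcal Q$ linear.

Data are *admissible* if $E_0,H_0\in L^2$, $v_0\in L^2\cap L^\infty$, and the divergence constraints hold. A *solution* always means a finite-energy solution: a distributional solution in $C([0,\infty);L^2)$ with $v$ bounded on bounded time intervals.

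Let $P$ be the orthogonal projection onto divergence-free fields and let $Q=I-P$, so that $QH=-QLv$. Admissible data are *of class $H^s$* if $E_0,PH_0\in H^s$. No regularity of $v_0$ is required.

### Known results

Joly, Métivier and Rauch [JMR] proved the following for MLL. Dumas [D] extended their theory to a class of systems containing Maxwell–Bloch.

* **Existence.** All admissible data have a solution.
* **Compactness.** Suppose admissible data converge in $L^2$, with $v_0$ bounded in $L^\infty$. Then corresponding solutions have a subsequence converging in $C([0,T];L^2)$, for every $T$, to a solution with the limiting data.
* **Uniqueness** holds for data of class $H^1$.

Jochmann [J] proved existence for MLL with bounded measurable permittivity and permeability. Dumas and Sueur [DS] extended this to the general class, and proved $H^1$ uniqueness for smooth coefficients. They also proved uniqueness for a dense $G_\delta$ set of finite-energy data.

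When the matrices $\Gamma_k$ commute, $LF_1=0$ and uniqueness for Maxwell–Bloch follows from Gronwall's lemma. Apart from such special cases, to my knowledge uniqueness was not known in $H^s$ for any $s<1$, and no example of non-uniqueness was known.

### New results

We use cylindrical coordinates $(r,\theta,x_3)$ with frame $(e_r,e_\theta,e_3)$, and write $\rho=|x|$.

**Theorem 1 (non-uniqueness).** *Consider MLL with $\alpha>0$ and any $\gamma$. Let $M_0=1_{\{\rho<1\}}e_\theta$. There are divergence-free fields $E_0,H_0\in\bigcap_{s<1/2}H^s$, smooth away from the origin, for which the Cauchy problem has a family of solutions $(U^\nu)_{0\le\nu\le1}$, no two of which agree on any interval $[0,t]$, $t>0$. The fields can be taken arbitrarily small in any given $H^s$ with $s<1/2$.*

*Moreover, for every nonempty bounded open set $\Omega$, the data having a continuum of solutions are $L^2$-dense among admissible data with $|M_0|=1_\Omega$.*

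**Theorem 2 (the exponent $1/2$ is sharp).** *For every system (1) and every $s>1/2$, data of class $H^s$ have at most one solution.*

**Theorem 3 (uniqueness in the energy space).** *Suppose that $F_1(v)H=A(H)v$ with $A(H)$ antisymmetric. Then all admissible data have at most one solution. This applies to Maxwell–Bloch, and to MLL with $\alpha=0$.*

Together with existence and compactness, Theorem 3 gives global well-posedness of Maxwell–Bloch in the energy space.

Like all finite-energy solutions, those of Theorem 1 satisfy the energy equality. Each is also a strong limit of solutions of class $H^1$. So neither property selects a solution. The density statement shows that the generic uniqueness set of [DS] has empty interior for damped MLL.

We do not decide the endpoint $s=1/2$ for damped MLL, and we treat only constant permittivity and permeability.

### Methods and credit

In Theorem 1, a free wave parallel to $M_0$ leaves $M_0$ at rest but makes it unstable. We superpose such waves at a lacunary sequence of scales. A perturbation at one scale radiates like a dipole, and the next wave amplifies the imprint of that radiation. Inverse cascades from lacunary data have been used for fluid equations by Coiculescu and Palasek [CP]. A relay of instabilities combined with compactness appears in [C].

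For Theorems 2 and 3 we regard the material equation, at fixed $x$, as a differential equation driven by the path $\int_0^tH$, in the sense of Young and Lyons [L]. We estimate this path in norms taken first in time and then in space, as in [BG]. Theorem 2 ends with a version of Yudovich's argument, as does the uniqueness proof in [JMR].

## 2. Proof of Theorem 1

### 2.1 The background solution

Fix $f\in C^\infty(\mathbb R)$ with $f=0$ on $(-\infty,-1]$ and $f(s)=16/(s+2)$ for $s\ge0$. The function $\phi=(f(t-\rho)-f(t+\rho))/\rho$ is a smooth solution of the wave equation. Put $\Psi=\partial_r\phi$. Then $\Psi e_\theta=e_3\wedge\nabla\phi$ is a smooth divergence-free wave. At $t=0$, its derivatives of order $k$ are $O(\langle x\rangle^{-3-k})$.

In the cone $\rho\le t$,
$$\Psi=\frac{64r}{q^2},\qquad q=(t+2)^2-\rho^2\ge4(t+1).$$
Differentiating, we obtain in this cone, for $k=1,2$,
$$
\begin{gathered}
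0\le\Psi\le\frac{4r}{(1+t)^2}\le1,\qquad 0\le-\partial_t\Psi\le\frac{256}{\rho(t-\rho)^3},\\
|\partial_t^k\Psi|\le C\Psi,\qquad\text{and}\qquad|\partial_t^k\Psi|\le Ct^{-k}\Psi\ \text{ if } t\ge 3\rho/2 .
\end{gathered}\tag{2}
$$
Set
$$\psi(x)=\Psi(\rho,x)=\frac{4r}{(1+\rho)^2},\qquad \mathcal T=\{\psi\ge8/9\}\subset\{1/2\le r\le\rho\le2\}.$$
For $\rho\le s\le t$,
$$\Psi(s,x)-\Psi(t,x)\le\tfrac{39}{40}\quad\text{unless } x\in\mathcal T,\ s\le2\text{ and } t>3.\tag{3}$$
Indeed, $\Psi(s,x)\le8/9$ if $x\notin\mathcal T$ or $s\ge2$. If $t\le3$, then $\Psi(t,x)\ge(4/25)^2\Psi(s,x)$.

Let $c=\alpha+i\gamma$ and $\ell_n=e^{-n^2}$. Choose $K_n$ with
$$\alpha K_n=1.01\,n^2+O(1),\qquad e^{i\gamma K_n}=1.$$
For a large integer $n_0$ and $n_0\le N\le\infty$, define
$$\Theta=\sum_{k=n_0}^NK_k\Psi(t/\ell_k,x/\ell_k),\qquad \bar U^N=\big(\operatorname{curl}(\Theta e_\theta),\ \partial_t\Theta\,e_\theta,\ M_0\big).$$
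These fields solve the free Maxwell equations, the magnetic field is parallel to $M_0$, and $\operatorname{div}M_0=0$. Hence $\bar U^N$ solves MLL.

The fields of the $k$-th term have $H^s$ norm $O(K_k\ell_k^{1/2-s})$ for $s\ge0$. By this and the decay of $\Psi$, the data of $U^0:=\bar U^\infty$ have the regularity and smallness claimed in Theorem 1. We now construct other solutions with these data.

### 2.2 Approximate solutions

Let $s_n=e^{-n}\ell_n$, so that $s_{n-1}=e^n\ell_n$. Fix $N<\infty$. We consider a perturbation $U_N=\bar U^N+(e,h,m)$, and write $M=M_0+m$.

*Units of stage $n$* means that time and length are measured in units of $\ell_n$, while the values of $e,h,m,\Theta$ are unchanged. In these units we write
$$
\begin{gathered}
\ell=\ell_n,\quad K=K_n,\quad\delta=e^{-n},\quad T=e^n,\quad\lambda=\ell_{n+1}/\ell_n=e^{-2n-1},\quad\varepsilon=\ell^{1/400},\\
J=\partial_tm,\qquad V=-\partial_t\Theta,\qquad\mu_n=\int m_3(\delta,x)\,dx .
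\end{gathered}
$$
The interval $[s_n,s_{n-1}]$ becomes $[\delta,T]$. The pair $(e,h)$ will always solve
$$\partial_te=\operatorname{curl}h,\qquad\partial_th+\operatorname{curl}e=-J,\qquad(e,h)|_{t=0}=0.\tag{4}$$

Up to time $s_N$ we prescribe $m$ by hand. Take an axisymmetric $\varphi\in C_c^\infty(\mathcal T)$ with $\varphi\ge0$ and $\int\varphi=1$. Take a smooth nondecreasing $\chi_0$, equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. Given $\mu_N$ with $0<|\mu_N|\le\ell_N$, put, in units of stage $N$ and for $t\le\delta$,
$$m_3=\mu_N\chi_0(t/\delta)\lambda^{-3}\varphi(x/\lambda),\qquad m_r=0,\qquad m_\theta=\sqrt{1-m_3^2}-1 .$$

The state $U_N(s_N)$ is admissible and of class $H^1$. For later times let $U_N$ be the unique solution of MLL starting from it. By uniqueness it is axisymmetric, so $\int m\,dx$ is parallel to $e_3$. Since $\bar U^N$ is bounded, $|J|\le C_N(|m|+|h|)$ after time $s_N$. The local energy inequality therefore shows that $(e,h,m)$ is supported in $\{\rho\le t\}$.

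Let $\|\cdot\|_{\mathcal M}$ denote the total mass of a measure on $\mathbb R^{1+3}$. The following property says that the perturbation looks like a point dipole at the start of stage $n$.

**Property $(\mathrm P_n)$.** In units of stage $n$, there is a field $j$ supported in $\{3\lambda\le t\le\delta,\ \rho\le2\lambda\}$ such that
$$
\begin{gathered}
\|J-j\|_{L^1([0,\delta];L^2)}\le\varepsilon^2|\mu_n|,\qquad
\|j\|_{L^1L^2}+\|\partial_tj\|_{\mathcal M}\le\varepsilon^{-1}|\mu_n|,\\
\iint\big(n^{-3/2}+(\lambda/t)^3\big)|j|\,dx\,dt\le n^{-5/4}|\mu_n| .
\end{gathered}
$$

Property $(\mathrm P_N)$ holds for large $N$ with $j=1_{[0,\delta]}J$. Indeed, $\|j\|_{L^1}\le2|\mu_N|$, the other norms of $j$ are at most $e^{CN}|\mu_N|$, and $\lambda/t\le e^{-N}$ on its support.

**Proposition 4.** *There are real numbers $G_n$, independent of $N$ and $\mu_N$, with $|G_n|=e^{n^2/100+O(n)}$ and the following property. If $n_0$ is large, $n_0\le n\le N$, $(\mathrm P_n)$ holds and $0<|\mu_n|\le\ell_n$, then $(\mathrm P_{n-1})$ holds and*
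$$\mu_{n-1}=G_n\mu_n\big(1+O(n^{-5/4})\big).$$

All constants here and in the proof are independent of $n_0,n,N,\mu_N$.

### 2.3 Proof of Proposition 4

We work in units of stage $n$ and put $\mu=\mu_n$. We write $a\lessapprox b$ for $a\le e^{Cn}b$. Since $\varepsilon=e^{-n^2/400}$, any positive power of $\varepsilon$ absorbs such factors.

**Step 1: the background.** Consider the region $\max(\delta,\rho)\le t\le T$. Write $\Theta=K\Psi+\Theta^o$, where $\Theta^o$ is the sum over $k\ne n$ of
$$\Theta_k=K_k\Psi(t/\lambda_k,x/\lambda_k),\qquad\lambda_k=\ell_k/\ell_n.$$
By (2), $\Theta_k\le4K_k\min(\lambda_k/t,t/\lambda_k)$. Also $0\le-\partial_t\Theta_k\le C\Theta_k/\lambda_k$, so that $\|\partial_t\Theta_k\|_{L^2_t}\le C\lambda_k^{-1/2}\sup_t\Theta_k$. Summing over $k$ and using (2), we get
$$
\begin{gathered}
0\le\Theta^o,\ \Theta(\delta,\cdot),\ \Theta(T,\cdot)\le Cn^2e^{-n},\qquad V\ge0,\qquad\sup_x\|V\|_{L^2_t}\lessapprox1,\\
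V+|\partial_tV|\lessapprox1\quad\text{where } t\ge3\rho/2,
\end{gathered}\tag{5}
$$
and
$$|\partial_t\Theta^o|\le CK\Big(\frac{\lambda^3}{(t-\rho)^3}+e^{-n}\Big)\quad\text{for }x\in\mathcal T.\tag{6}$$

For $s\le t$ put $a(t,s,x)=\ell e^{\alpha(\Theta(s,x)-\Theta(t,x))}$. Note that $\ell e^{\alpha K}\asymp\varepsilon^{-4}$ and $1-1.01\cdot\frac{39}{40}>\frac6{400}$. Hence (3) gives
$$a\le C\varepsilon^{-4}\ \text{ always},\qquad a\le C\varepsilon^6\ \text{ unless } x\in\mathcal T,\ s\le2\text{ and }t>3.\tag{7}$$

**Step 2: upper bounds.** In the same region, $|M|=1$ and
$$J=J_0+\ell F(M,h),\qquad J_0:=F(M,-Ve_\theta)=V\big(\gamma e_\theta\wedge M+\alpha(M_\theta M-e_\theta)\big).$$
For a vector $\xi$ write $\xi^{\mathbb C}=\xi_3+i\xi_r$, and let $\zeta=m^{\mathbb C}$. We have $M_\theta=1-|m|^2/2$, and direct computation gives
$$
\begin{gathered}
|J_0|=|c|V|\zeta|,\qquad m\cdot J_0=\alpha V|\zeta|^2,\\
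\partial_t\zeta=V\big(c-\tfrac\alpha2|m|^2\big)\zeta+\ell c\,h^{\mathbb C}+O(\ell|m||h|).
\end{gathered}\tag{8}
$$
In particular $\partial_t|m|\le\alpha V|m|+C\ell|h|$, so
$$|m(t,x)|\le C|m(\delta,x)|+C\int_{\max(\delta,\rho)}^ta(t,s,x)|h(s,x)|\,ds.\tag{9}$$

Let $Z(t)=\|J\|_{L^1([0,t];L^2)}$. It bounds $\|m(t)\|_2$ and, by (4), $\|h(t)\|_2$. For any set $\mathcal R\subset[\delta,t]\times\mathbb R^3$, (5) and Cauchy–Schwarz give
$$\|1_{\mathcal R}J\|_{L^1L^2}\lessapprox\|1_{\mathcal R}m\|_{L^2_xL^\infty_t}+\ell Z(t).\tag{10}$$
Combining (7), (9) and (10),
$$Z(3)\lessapprox Z(\delta)+\varepsilon^6Z(3),\qquad Z(T)\lessapprox\varepsilon^{-4}Z(3)+\varepsilon^6Z(T).$$
Since $Z(\delta)\le2\varepsilon^{-1}|\mu|$, it follows that
$$Z(3)\lessapprox\varepsilon^{-1}|\mu|,\qquad Z(T)\lessapprox\varepsilon^{-5}|\mu|.\tag{11}$$

Let $\mathcal S=[3,T]\times\mathcal T$ and $j'=1_{\mathcal S}J_0$. This will be the field in $(\mathrm P_{n-1})$. Outside $\mathcal S$, the second bound in (7) applies throughout (9). Therefore
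$$\|J-j'\|_{L^1([0,T];L^2)}\lessapprox Z(\delta)+\varepsilon^6Z(T)\lessapprox\varepsilon^{-1}|\mu|.\tag{12}$$

Finally, $|\partial_tJ_0|\le C(|\partial_tV|+V^2)|\zeta|+CV\ell|h|$. So for a product set $\mathcal R=[t_1,t_2]\times B$ contained in $\{\max(\delta,3\rho/2)\le t\le T\}$, counting the jumps at $t_1$ and $t_2$,
$$\|1_{\mathcal R}J_0\|_{L^1L^2}+\|\partial_t(1_{\mathcal R}J_0)\|_{\mathcal M}\lessapprox\|1_{\mathcal R}\zeta\|_{L^2_xL^\infty_t}+\ell Z(T).\tag{13}$$

**Step 3: up to time 3 the source is a dipole.** Put
$$\tilde j=j+1_{[\delta,3]\times\{\rho\le2\lambda\}}J_0 .$$
By $(\mathrm P_n)$, we have $\|m(\delta)\|_{L^2(\rho>2\lambda)}\le\varepsilon^2|\mu|$ and $\|j\|_{L^1}+\|m(\delta)\|_{L^1}\le Cn^{1/4}|\mu|$. For $\rho\le2\lambda$, (5) gives $\int_\delta^3V\,dt\le Cn^2e^{-n}$. Hence (7)–(11) and (13) yield
$$
\begin{gathered}
\|J-\tilde j\|_{L^1([0,3];L^2)}\lessapprox\varepsilon^2|\mu|,\qquad\|\partial_t\tilde j\|_{\mathcal M}\lessapprox\varepsilon^{-1}|\mu|,\\
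\|\tilde j-j\|_{L^1}+\Big|\iint\tilde j-\mu e_3\Big|\le Cn^3e^{-n}|\mu|.
\end{gathered}\tag{14}
$$

Let $h_1$ be the magnetic field given by (4) with $\tilde j$ in place of $J$. Then $\|h(t)-h_1(t)\|_2\lessapprox\varepsilon^2|\mu|$ for $t\le3$. Also
$$h_1=(\nabla\operatorname{div}-\partial_t^2)\,\Box^{-1}\int_0^t\tilde j,$$
where $\Box^{-1}$ is the retarded potential. Away from the source this is Hertz's dipole formula. For almost every $x\in\mathcal T$ and every $g\in C^1$ vanishing on $[3,\infty)$, it reads
$$\int g(s)h_1(s,x)\,ds=\iint\mathcal H_g(s+|x-y|,x-y)\,\tilde j(s,y)\,dy\,ds,\tag{15}$$
where, for $R>0$ and $|\omega|=1$,
$$4\pi\mathcal H_g(\tau,R\omega)=\frac{g'(\tau)}R(I-\omega\otimes\omega)+\Big(\frac{g(\tau)}{R^2}+\frac1{R^3}\int_\tau^\infty g\Big)(3\omega\otimes\omega-I).$$
Move the derivative from $g$ to $\tilde j$ and take the supremum over $|g|\le1$. This gives
$$\int_0^3|h_1(s,x)|\,ds\lessapprox\varepsilon^{-1}|\mu|\qquad(x\in\mathcal T).\tag{16}$$

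**Step 4: the amplified signal.** Fix a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$. For $x\in\mathcal T$ put
$$g(s)=\chi(s)e^{c\Theta(s,x)},\qquad g_0(s)=\chi(s)e^{cK\Psi(s,x)},\qquad W(x)=c\ell\int g(s)h_1^{\mathbb C}(s,x)\,ds.$$
On the support of $\tilde j$ we have $|y|\le2s/3$, so $\tau=s+|x-y|$ satisfies $s/3\le\tau-\rho\le2s$. On $[\rho,\infty)$ we have $|g_0^{(k)}|\le CK^ke^{\alpha K\psi(x)}$ for $k\le2$. Together with (5) and (6), this gives
$$|\mathcal H_g(\tau,x-y)-\mathcal H_{g_0}(\rho,x)|\le CKe^{\alpha K\psi(x)}\big(\min(1,Ks)+(\lambda/s)^3+n^2e^{-n}\big).$$
Insert this in (15). Using $(\mathrm P_n)$, (14), and $Ks\le Cn^2e^{-n}$ on the support of $j$, we obtain
$$W=\mu W_0+O\big(n^{-5/4}\ell Ke^{\alpha K\psi}|\mu|\big),\qquad W_0:=c\ell\,\big(\mathcal H_{g_0}(\rho,x)e_3\big)^{\mathbb C}.\tag{17}$$

The function $W_0$ is explicit:
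$$W_0=\ell Kc^2\,b\,e^{cK\psi}+O(\ell e^{\alpha K\psi}),\qquad b(x)=\frac{(\partial_t\Psi)(\rho,x)}{4\pi\rho}\Big(e_3-\frac{x_3x}{\rho^2}\Big)^{\mathbb C}.$$
In the $(r,x_3)$ half-plane, $\psi$ has a unique maximum, at $(1,0)$. There $b=-3/(8\pi)$, and $\psi=1-\frac14(r-1)^2-\frac12x_3^2$ up to cubic terms. Laplace's method and $e^{i\gamma K}=1$ give
$$\int_{\mathcal T}W_0\,dx=-\frac{3\pi}{\sqrt2}\,c\,\ell e^{\alpha K}(1+o(1)),\qquad\int_{\mathcal T}\ell Ke^{\alpha K\psi}dx\le C\ell e^{\alpha K}.$$
Put $G^*=\operatorname{Re}\int_{\mathcal T}W_0$. Since $\operatorname{Re}c=\alpha>0$,
$$|G^*|\asymp\varepsilon^{-4},\qquad\operatorname{Re}\int_{\mathcal T}W=G^*\mu\big(1+O(n^{-5/4})\big),\qquad\int_{\mathcal T}|W|\le C|G^*\mu|.\tag{18}$$

**Step 5: the nonlinear solution follows the signal.** For $x\in\mathcal T$ define
$$I_1=\int_\rho^Ta(T,s,x)\,\chi|h_1|\,ds,\qquad I_2=\int_\rho^Ta(T,s,x)\,|h-\chi h_1|\,ds.$$
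By (7) and (16), $I_1\lessapprox\varepsilon^{-5}|\mu|$ pointwise. Write $h-\chi h_1=\chi(h-h_1)+(1-\chi)h$. The second term is supported in $s\ge2$, so
$$\|I_2\|_{L^2(\mathcal T)}\lessapprox\varepsilon^{-4}\varepsilon^2|\mu|+\varepsilon^6Z(T)\lessapprox\varepsilon^{-2}|\mu|.$$

By (9), $m^*:=\sup_{t\le T}|m|\le\min(2,C(I_1+I_2))$. Solve the equation for $\zeta$ in (8) using the integrating factor
$$e^{c(\Theta(s)-\Theta(t))}\exp\Big(-\frac\alpha2\int_s^tV|m|^2\Big).$$
The last factor lies in $[0,1]$ and equals $1+O(Km^*)$. On $\mathcal S$ we therefore have
$$|\zeta-e^{-c\Theta}W|\le CI_2+CKI_1(I_1+I_2).$$
Since $|\mu|\le\ell=\varepsilon^{400}$, we conclude that
$$\big\|1_{\mathcal S}(\zeta-e^{-c\Theta}W)\big\|_{L^2_xL^\infty_t}\lessapprox\varepsilon^{-2}|\mu|.\tag{19}$$

**Step 6: closing the induction.** Let $\mu'=\int m_3(T,x)\,dx$. On $\mathcal T$ we use $m_3=\operatorname{Re}\zeta$ with (5), (18) and (19). Off $\mathcal T$ we have $m(T)=\int_0^T(J-j')\,dt$, and we use (12). The result is
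$$\mu'=G^*\mu\big(1+O(n^{-5/4})\big).$$
From (12), (13), (17) and (19),
$$\|J-j'\|_{L^1([0,T];L^2)}\lessapprox\varepsilon^3|\mu'|,\qquad\|j'\|_{L^1L^2}+\|\partial_tj'\|_{\mathcal M}\lessapprox|\mu'|.\tag{20}$$

On $\mathcal S$ we have $\Theta\ge K\Psi\ge Kt^{-4}/C$, hence $t^{-3}\le Cn^{-3/2}\Theta^{3/4}$. Using $|j'|=|c|V|\zeta|$ and $V\,dt=-d\Theta$, together with (18) and (19), we get
$$
\begin{aligned}
\iint(n^{-3/2}+t^{-3})|j'|&\le Cn^{-3/2}\int_{\mathcal T}|W|\,dx\int_0^\infty(1+\Theta^{3/4})e^{-\alpha\Theta}d\Theta+\varepsilon|\mu'|\\
&\le Cn^{-3/2}|\mu'|.
\end{aligned}\tag{21}
$$

Now pass to the units of stage $n-1$. Times and lengths are multiplied by $\lambda'=e^{-(2n-1)}$, so $j'$ has the required support. The moment $\mu'$ and the $L^1_{t,x}$ norm of the current are both multiplied by $\lambda'^3$. The other norms, and $\varepsilon$, change by factors $e^{O(n)}$. Thus (20) and (21) imply $(\mathrm P_{n-1})$ for large $n$. The proposition follows with $G_n=\lambda'^3G^*$. ∎

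### 2.4 Passing to the limit

Define $p_{n_0-1}=\ell_{n_0-1}$ and $p_n=p_{n-1}/G_n$. For large $n_0$, we have $0<|p_n|\le\ell_n/2$ for all $n\ge n_0$. Given $\nu\in(0,1]$, choose $\mu_N=\nu p_N$. Since $\sum n^{-5/4}$ converges, Proposition 4 applies successively for $n=N,N-1,\dots,n_0$. In the original units it gives
$$\int m_3(s_n,x)\,dx=\nu\,\ell_n^3p_n\big(1+O(n^{-1/4})\big)\qquad(n_0\le n\le N),\tag{22}$$
uniformly in $N$.

As $N\to\infty$, $U_N(s_N)\to U^0(0)$ in $L^2$. By the compactness theorem quoted in §1 ([JMR]; [DS, §2.2]), a subsequence of $U_N(s_N+\cdot)$ converges to a solution $U^\nu$ with data $U^0(0)$. It satisfies (22) for every $n\ge n_0$, and it equals $U^0$ in $\{\rho>t\}$. Letting $n\to\infty$ in (22) recovers $\nu$ from the restriction of $U^\nu$ to any interval $[0,t]$. This proves the first part of Theorem 1.

For density, take admissible data $(E_*,H_*,M_*)$ with $|M_*|=1_\Omega$, and assume $0\in\Omega$. By cutting off vector potentials, approximate $E_*$ and $H_*+M_*$ in $L^2$ by divergence-free fields $E_1$ and $B_1$ that vanish in a small ball $B=\{\rho<\varrho\}\subset\Omega$. Let $M_1=e_\theta$ in $B$ and $M_1=M_*$ elsewhere. With $E_0,H_0$ the small fields constructed above, the data
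$$\big(E_1+E_0,\ \ B_1+1_Be_\theta-M_1+H_0,\ \ M_1\big)$$
are admissible, close to the given data, and equal to $U^0(0)$ in $B$.

Let $U$ be a solution with these data. Since $U^0$ is locally bounded in $\{\rho>t\}$, the local energy inequality gives $U=U^0$ in $\{t<\rho<\varrho-t\}$. For $t\le\varrho/3$ we may therefore replace $U$ by any $U^\nu$ in $\{\rho<\varrho/2\}$. Each resulting solution extends to all times by the existence theorem. ∎

## 3. Tools for uniqueness

The notation of §2 is no longer in use. For $\beta\ge1$ let $D=\partial_t+\beta$ and $z=\beta+i\tau$, where $\tau$ is the frequency dual to $t$. For functions of $t\in\mathbb R$ put
$$\|g\|_\sigma=\big\||z|^\sigma\hat g\big\|_{L^2_\tau},\qquad[g]_\sigma=\big\||\tau|^\sigma\hat g\big\|_{L^2_\tau}.$$
For functions of $(t,x)$, let $\|g\|_{p,\sigma}$ be the $L^p_x$ norm of $\|g(\cdot,x)\|_\sigma$. Implicit constants do not depend on $\beta$.

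For $|\sigma|<1/2$, multiplication by the indicator of an interval is uniformly bounded for both $\|\cdot\|_\sigma$ and $[\,\cdot\,]_\sigma$. For this and the other standard facts about fractional Sobolev spaces used below, see [S] and [BCD].

### Waves

Every solution satisfies
$$PH(t)=H^{\rm free}(t)-\int_0^t\cos((t-s)|\nabla|)\,PL\,\partial_sv(s)\,ds,\tag{23}$$
where $H^{\rm free}$ is the free magnetic field with data $(E_0,PH_0)$. Define the causal operator
$$\mathcal Kg(t)=-\int_{-\infty}^te^{-\beta(t-s)}\cos((t-s)|\nabla|)PLg(s)\,ds,\qquad\widehat{\mathcal Kg}=-z(z^2-\Delta)^{-1}PL\hat g.$$

**Lemma 5.** *For $w=e^{\pm it|\nabla|}w_0$,*
$$\big\|[w]_{\sigma-1/4}\big\|_{L^4_x}+\big\|[w]_{\sigma-1}\big\|_{L^\infty_x}\lesssim\|w_0\|_{\dot H^\sigma}.\tag{24}$$
*Moreover,*
$$\beta^{1/2}\|\mathcal Kg\|_{2,\sigma}+\|\mathcal Kg\|_{4,\sigma-1/4}\lesssim\min\big(\beta^{-1/2}\|g\|_{2,\sigma},\ \|g\|_{4/3,\sigma+1/4}\big),\tag{25}$$
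$$\|\mathcal Kg\|_{\infty,\sigma-1}\lesssim\|g\|_{2,\sigma}.\tag{26}$$

*Proof.* The time Fourier transform of $w$ is a multiple of $\int_{|\xi|=|\tau|}e^{ix\cdot\xi}\hat w_0\,dS$. Its $L^4_x$ and $L^\infty_x$ norms are at most $C|\tau|^{1/4}$ and $C|\tau|$ times $\|\hat w_0\|_{L^2(|\xi|=|\tau|)}$, by the Stein–Tomas theorem [T] and by Cauchy–Schwarz respectively. Minkowski's inequality gives (24).

Let $\mathcal R=(z^2-\Delta)^{-1}$. The Kenig–Ruiz–Sogge estimate [KRS] states that $\|\mathcal R\|_{L^{4/3}\to L^4}\lesssim|z|^{-1/2}$. If $w=\mathcal Rf$, then
$$\operatorname{Re}\big(\bar z\langle f,w\rangle\big)=\beta\big(|z|^2\|w\|_2^2+\|\nabla w\|_2^2\big),$$
so $\beta|z|\|w\|_2^2\le|\langle f,w\rangle|$. With duality, this gives
$$\|\mathcal R\|_{L^2\to L^2}\le(\beta|z|)^{-1},\qquad\|\mathcal R\|_{L^{4/3}\to L^2}+\|\mathcal R\|_{L^2\to L^4}\lesssim\beta^{-1/2}|z|^{-3/4}.$$
The kernel $e^{-z|x|}/(4\pi|x|)$ of $\mathcal R$ is bounded in $L^2$, so $\|\mathcal R\|_{L^2\to L^\infty}\lesssim1$. Since $P$ is bounded on $L^{4/3}$ and $L^2$, Minkowski's inequality gives (25) and (26). ∎

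### Products in time

**Lemma 6.** *Let $a$ be a bounded function of $t$, and put $\kappa=[a]_{3/4}$. With constants depending on $\|a\|_{L^\infty}$:*

1. *$\|ag\|_\sigma\lesssim\|g\|_\sigma+\kappa\|g\|_{\sigma-1/4}$ for $1/4<\sigma<3/4$, and $\|ag\|_{3/4}\lesssim\|g\|_{3/4}+\kappa\|g\|_{L^\infty}$.*
2. *$D^{-1}(aDY)=Z_1+Z_2$, where $\|Z_1\|_\sigma\lesssim\|Y\|_\sigma$ for $\sigma=\frac14,\frac12$, and*
$$\|Z_2\|_{L^\infty}+\beta^{1/2}\|Z_2\|_0\lesssim\kappa\|Y\|_{1/4},\qquad\|Z_2\|_{3/4}\lesssim\kappa\|Y\|_{1/2}.$$

*Proof.* By scaling we may take $\beta=1$.

(1) Let $d_\theta g=g(\cdot+\theta)-g$. For $1/p+1/q=1/2$,
$$\|d_\theta(ag)\|_{L^2}\le\|a\|_{L^\infty}\|d_\theta g\|_{L^2}+\|d_\theta a\|_{L^p}\|g\|_{L^q}.$$
Take $1/p=\sigma-1/4$ and use the characterization of Besov norms by differences. The claim follows from $\dot H^{3/4}\subset\dot B^\sigma_{p,2}$ and, when $\sigma<3/4$, from $H^{\sigma-1/4}\subset L^q$.

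(2) Let $\Delta_j$, $j\ge0$, be inhomogeneous Littlewood–Paley blocks. Define
$$DZ_2=\sum_{j\ge1,\ |j-k|\le2}\Delta_ja\;\Delta_kDY .$$
The remaining terms, which define $DZ_1$, are the two paraproducts and a low-frequency term. Since $\sigma-1<0$, they are bounded in $H^{\sigma-1}$ by $C\|a\|_{L^\infty}\|DY\|_{\sigma-1}$.

A term of $DZ_2$ has $L^1$ norm at most $C2^j\|\Delta_ja\|_{L^2}\|\Delta_kY\|_{L^2}$. Summing gives $\|DZ_2\|_{L^1}\lesssim\kappa\|Y\|_{1/4}$, and $D^{-1}$ maps $L^1$ to $L^2\cap L^\infty$.

The same term has frequencies $O(2^j)$, so its $H^{-1/4}$ norm is at most $C2^{j/4}$ times its $L^1$ norm. Summing gives $\|DZ_2\|_{-1/4}\lesssim\kappa\|Y\|_{1/2}$. ∎

### The material equation

Fix $\sigma\in(1/2,1)$. For a bounded interval $I$ and $\xi\in L^2(I)$, put
$$|\xi|_I=|I|^{\sigma-1/2}[1_I\xi]_{\sigma-1}.$$
For $X,a\in H^1(I)$, with a dot denoting $\partial_t$,
$$
\begin{gathered}
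|\dot X|_I^2\asymp|I|^{2\sigma-1}\iint_{I\times I}\frac{|X(t)-X(s)|^2}{|t-s|^{1+2\sigma}}\,ds\,dt,\\
\operatorname{osc}_IX\lesssim|\dot X|_I,\qquad|a\xi|_I\lesssim\big(\|a\|_{L^\infty(I)}+|\dot a|_I\big)|\xi|_I .
\end{gathered}\tag{27}
$$
These statements are scale invariant. On $I=(0,1)$ they are the Gagliardo characterization of $H^\sigma(I)$, its embedding in $L^\infty$, and the fact that it multiplies $H^{1-\sigma}(I)$ and hence the dual space $H^{\sigma-1}(I)$.

**Lemma 7.** *Let $y$ be a bounded solution of $\dot y=G(y)\xi$, where $\xi\in L^2(\mathbb R)$ has compact support and $G$ is locally Lipschitz. With constants depending on $G$ and $\|y\|_{L^\infty}$:*

1. *There is $\eta_0>0$ such that $|\xi|_I\le\eta_0$ implies $|\dot y|_I\lesssim|\xi|_I$.*
2. *$[y]_{3/4}\lesssim[\xi]_{-1/4}$, with no smallness assumption.*

*Proof.* By (27), $|\dot y|_I\lesssim(1+|\dot y|_I)|\xi|_I$. This proves (1).

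It follows that $|y(t)-y(s)|\lesssim|\xi|_{[s,t]}$ for all $s<t$, because when $|\xi|_{[s,t]}>\eta_0$ this holds by the boundedness of $y$. Take $\sigma=2/3$ and $\dot X=\xi$. By (27) and Fubini's theorem,
$$[y]_{3/4}^2\lesssim\iint_{a<b}\frac{|X(b)-X(a)|^2}{(b-a)^{7/3}}\Big(\iint_{s<a,\ t>b}\frac{ds\,dt}{(t-s)^{13/6}}\Big)da\,db.$$
The inner integral equals $C(b-a)^{-1/6}$, so the right side is $C[X]_{3/4}^2$. ∎

The lemma applies to $v(\cdot,x)$ for almost every $x$, with $\xi=1_{[0,T]}(F_0(v),H)$. Here $v$ is *stopped*, that is, extended by constants outside $[0,T]$. For every solution and every $T$,
$$\big[1_{[0,T]}(F_0(v),H)\big]_{-1/4}\in L^4_x,\quad\text{with norm tending to $0$ as }T\to0.\tag{28}$$

To see this, first consider $PH$. Membership in $L^4_x$ follows from (23), from (24) with $\sigma=0$, and from Minkowski's inequality, since $\partial_tv\in L^\infty_tL^2_x$. The functions $QH$ and $F_0(v)$ lie in $L^\infty_tL^4_x\subset L^4_xL^{4/3}_t$, and $L^{4/3}(\mathbb R)\subset\dot H^{-1/4}$. Finally, for almost every $x$ all these functions are in $L^2_t$, so the quantity in (28) tends to $0$ pointwise. Dominated convergence applies because time cutoffs are uniformly bounded.

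## 4. Proof of Theorem 3

Let $(E,H,v)$ and $(\tilde E,\tilde H,\tilde v)$ be solutions with the same data. It suffices to show that they agree on some interval $[0,T]$, $0<T\le1$, since the argument can be restarted at the end of a maximal interval of agreement.

Put $m=v-\tilde v$, $h=H-\tilde H$ and $Y_0=\int_0^tPh$, all extended by zero to $t<0$. Then
$$\partial_tm=A(H)m+A(\partial_tY_0)\tilde v+f_0,\qquad f_0=F_0(v)-F_0(\tilde v)-A(QLm)\tilde v,$$
and $\|f_0(t)\|_2\lesssim\|m(t)\|_2$. Integrating (23) in time gives $e^{-\beta t}Y_0=\mathcal K(e^{-\beta t}m)$.

Let $R(t,x)$ solve $\partial_tR=1_{[0,T]}A(H)R$, with $R=I$ for $t\le0$. Since $A(H)$ is antisymmetric, $R$ is orthogonal. With $\tilde v$ stopped, define the matrix $S$ by $S\xi=R^{-1}A(\xi)\tilde v$. Both $R$ and $S$ are bounded. By Lemma 7 and (28),
$$\kappa(x):=[R]_{3/4}+[S]_{3/4}\quad\text{satisfies}\quad\epsilon:=\|\kappa\|_{L^4_x}\to0\ \text{ as }T\to0.$$
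Assume $\epsilon\le1$. The constants below are independent of $T$ and $\beta$. Put
$$f=1_{[0,T]}e^{-\beta t}f_0,\qquad\Phi=\|1_{[0,T]}e^{-\beta t}m\|_{2,0},\qquad\mathcal N(Y)=\beta^{1/2}\|Y\|_{2,1/2}+\|Y\|_{4,1/4}.$$
Thus $\|f\|_{2,0}\lesssim\Phi$.

Call $Y\in H^1(\mathbb R;L^2)$ an *extension* if $\mathcal N(Y)<\infty$ and $Y=e^{-\beta t}Y_0$ for $t\le T$. By causality and (25), $\mathcal Km^\sharp$ is an extension whenever $m^\sharp\in H^1(\mathbb R;L^2)$ equals $e^{-\beta t}m$ for $t\le T$. Hence the infimum $\mathcal N_0$ of $\mathcal N$ over all extensions is finite.

Given an extension $Y$, define
$$m^\sharp=R\,D^{-1}\big(S\,DY+R^{-1}f\big)=R(Z_1+Z_2+Z_3).$$
Here $Z_1,Z_2$ come from Lemma 6(2) with $a=S$, and $Z_3=D^{-1}R^{-1}f$. By variation of constants, $m^\sharp=e^{-\beta t}m$ for $t\le T$. Since $R$ is constant for $t\ge T$, we also have $m^\sharp\in H^1(\mathbb R;L^2)$. So $\mathcal Km^\sharp$ is an extension.

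Lemma 6 and Hölder's inequality in $x$ give
$$\|RZ_1\|_{2,1/2}\lesssim\|Y\|_{2,1/2}+\epsilon\|Y\|_{4,1/4}\lesssim\mathcal N(Y),$$
$$\|RZ_2\|_{4/3,3/4}\lesssim\epsilon\|Y\|_{2,1/2}+\epsilon^2\|Y\|_{4,1/4}\lesssim(\beta^{-1/2}+\epsilon^2)\,\mathcal N(Y).$$
For each $x$ we have $\|Z_3\|_1=\|f\|_0$, so Lemma 6(1) gives $\|RZ_3\|_{3/4}\lesssim(1+\kappa)\|f\|_0$. Consequently
$$\|1_{\{\kappa\le1\}}RZ_3\|_{2,1/2}+\|1_{\{\kappa>1\}}RZ_3\|_{4/3,3/4}\lesssim\Phi.$$
Since $R$ is orthogonal, we also have
$$\Phi\le\|Z_1+Z_2+Z_3\|_{2,0}\lesssim\beta^{-1/2}\mathcal N(Y)+\beta^{-1}\Phi.$$

Apply (25) with $\sigma=1/2$ to each piece of $m^\sharp$, and take the infimum over $Y$. We obtain
$$\mathcal N_0\le C(\beta^{-1/2}+\epsilon^2)\mathcal N_0+C\Phi,\qquad\Phi\le C\beta^{-1/2}\mathcal N_0+C\beta^{-1}\Phi.$$
For $\beta$ large and $T$ small, these force $\mathcal N_0=\Phi=0$. So $v=\tilde v$ on $[0,T]$, and the fields agree by uniqueness for the linear Maxwell equations. ∎

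## 5. Proof of Theorem 2

We may assume $1/2<s<2/3$. Fix $\sigma\in(1/2,s)$.

### 5.1 Every solution is regular in time at each point

We show that every solution with data of class $H^s$ satisfies, for every $T$,
$$\operatorname*{ess\,sup}_x\ \big[1_{[0,T]}PH(\cdot,x)\big]_{\sigma-1}<\infty.\tag{29}$$

**Integrability.** Write $\partial_tv=F_1(v)PH+g$ with $g=F_0(v)+F_1(v)QH$. The function $v$ is bounded, and Lipschitz in time with values in $L^2$. So, with $d_\theta$ the time difference as before,
$$\|d_\theta g(t)\|_2\lesssim\|d_\theta v\|_2+\|d_\theta v\|_4\|QH\|_4\lesssim\theta^{1/2}.$$
By (23), $w=1_{[0,T]}e^{-\beta t}PH$ solves the linear equation
$$w=w_0+1_{[0,T]}\mathcal K(F_1(v)w),\qquad w_0=1_{[0,T]}\big(e^{-\beta t}H^{\rm free}+\mathcal K(1_{[0,T]}e^{-\beta t}g)\big).$$

Consider the norm $\|\cdot\|_{2,5/12}+\|\cdot\|_{4,1/6}$. It is finite for $w_0$, by (24), (25) and the Hölder continuity in time of $g$ and $H^{\rm free}$. With $v$ stopped, $[F_1(v)]_{3/4}\in L^4_x$ by Lemma 7 and (28). Hence, by Lemma 6(1) and (25), the operator $w\mapsto1_{[0,T]}\mathcal K(F_1(v)w)$ has norm $O(\beta^{-1/2})$ for this norm. It also has norm $O(\beta^{-1})$ on $L^2_{t,x}$.

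For large $\beta$ the Neumann series therefore converges to $w$ in both norms. Since $H^{1/6}(\mathbb R)\subset L^3$, both $H$ and $\partial_tv$ belong to $L^4_xL^3_t$ on $[0,T]$.

**Regularity of the source.** We have $\sup_t|d_\theta v|\le\theta^{2/3}\|\partial_tv\|_{L^3_t}$. So, on $[0,T-\theta]$,
$$\big\|(1+|H|)\,d_\theta v\big\|_{L^2_{t,x}}\lesssim\theta^{2/3},\qquad|d_\theta\partial_tv|\lesssim|d_\theta H|+(1+|H|)|d_\theta v|.$$
The assumption on the data and Duhamel's formula give $\|d_\theta(E,H)(0)\|_2\lesssim\theta^s$. The energy inequality for $d_\theta(E,H)$ and Gronwall's lemma now yield $\|d_\theta\partial_tv\|_{L^2_{t,x}}\lesssim\theta^s$. Thus $\partial_tv\in H^\sigma((0,T);L^2)$.

**Conclusion.** On $[0,T]$ write $\partial_tv=g_0+g_1$. Here $g_0\in L^2_x$ is the trace at $t=0$, and $g_1\in H^\sigma(\mathbb R;L^2)$ is supported in $[0,2T]$. In (23), the free field satisfies (29) by (24), and the contribution of $g_1$ satisfies it by (26). The contribution of $g_0$ is $-\sin(t|\nabla|)|\nabla|^{-1}PLg_0$. This lies in $L^\infty_xL^2_t$ by (24) with exponent $1$. So (29) holds.

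### 5.2 The difference of two solutions

Take two solutions with the same data, and define $m,h$ as in §4. Translate the end of a maximal interval of agreement to $t=0$. Both solutions satisfy (29) on $[0,1]$, and it suffices to prove that $m=0$ for small $t>0$.

**The exceptional set.** Let $w=QH=-QLv$. The Calderón–Zygmund inequality gives $\|w(t)\|_p\le Cp$ for $p\ge2$. Also $\partial_tw\in L^2_{t,x}$, and
$$\sup_{[0,1]}|w|^p\le\int_0^1\big(|w|^p+p|w|^{p-1}|\partial_tw|\big)dt.$$
Integrating in $x$ and using Cauchy–Schwarz gives $\|\sup_t|w|\|_{L^p_x}\le Cp$. The same holds for $Q\tilde H$.

Let $\eta>0$ be small and let $\beta$ be an integer, large depending on $\eta$. By Chebyshev's inequality with $p$ proportional to $\eta\beta$, the set
$$\mathcal B=\Big\{x:\ \sup_{[0,1]}\big(|QH|+|Q\tilde H|\big)>\eta\beta\Big\}$$
has measure at most $e^{-c_0\eta\beta}$, for some $c_0>0$.

Put $I_k=[k/\beta,(k+1)/\beta]$ for $0\le k<\beta$, and $\|g\|_*=\|1_{[0,1]}e^{-\beta t}g\|_{\sigma-1}$. Since $|\sigma-1|<1/2$, the localization property of Sobolev norms and scaling give
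$$\|g\|_*^2\asymp\beta^{2\sigma-1}\sum_ke^{-2k}|g|_{I_k}^2.\tag{30}$$

**Points outside $\mathcal B$.** By (29),
$$|H|_{I_k}+|\tilde H|_{I_k}\lesssim\beta^{1/2-\sigma}+\eta\lesssim\eta .$$
Lemma 7(1) then gives $|\partial_tv|_{I_k}+|\partial_t\tilde v|_{I_k}\lesssim\eta$. Write $F_1(v)-F_1(\tilde v)=\mathcal G(v,\tilde v)m$, with $\mathcal G$ locally Lipschitz. Then
$$\partial_tm=F_0(v)-F_0(\tilde v)+\big(\mathcal G(v,\tilde v)m\big)H+F_1(\tilde v)h.$$
Let $a_k=|\partial_tm|_{I_k}$. By (27), $\|m\|_{L^\infty(I_k)}\lesssim\sum_{i\le k}a_i$, and
$$a_k\le C\eta\sum_{i\le k}a_i+C|h|_{I_k}.$$
Multiply by $e^{-k}$, take $\ell^2$ norms, and fix $\eta$ small enough to absorb the sum. By (30),
$$\|\partial_tm\|_*\le C\|h\|_*\qquad(x\notin\mathcal B).\tag{31}$$

**Points in $\mathcal B$.** With $m$ stopped, $1_{[0,1]}e^{-\beta t}\partial_tm=D(e^{-\beta t}m)$. This has bounded norm $\|\cdot\|_{-1}$, because $m$ is bounded. Interpolation gives $\|\partial_tm\|_*\lesssim\|\partial_tm\|_{L^2(0,1)}^\sigma$. By Hölder's inequality,
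$$\int_{\mathcal B}\|\partial_tm\|_*^2\,dx\lesssim|\mathcal B|^{1-\sigma}.\tag{32}$$

**Closing the estimate.** The Maxwell operator is skew-adjoint, so its resolvent at $z$ has norm at most $1/\beta$. Causality and the boundedness of time cutoffs give
$$\int\|h\|_*^2\,dx\le C\beta^{-2}\int\|\partial_tm\|_*^2\,dx.$$
Combining this with (31) and (32), we find $c_1>0$ such that, for all large $\beta$,
$$\|e^{-\beta t}m\|_{L^2((0,1)\times\mathbb R^3)}^2\lesssim\int\|\partial_tm\|_*^2\,dx\lesssim e^{-2c_1\beta}.$$
Letting $\beta\to\infty$ shows that $m=0$ for $t<\min(c_1,1)$. The fields then agree as well. ∎
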